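\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\integer}{\mathbb{Z}}
\newcommand{\quot}{\overline}
\newcommand{\voltage}{\Pi}
\newcommand{\Ends}{\mathcal{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Cay}{Cay}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{assump}[equation]{Assumption}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Case}[2]{\medskip\noindent\textbf{Case #1.} \emph{#2}}
\newcommand{\Step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\title[Hamiltonian paths and cyclic commutator subgroups]{Cayley graphs on odd-order groups with cyclic commutator subgroup have hamiltonian paths}
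\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected Cayley graph on a finite group of odd order has a hamiltonian path if the commutator subgroup of the group is cyclic. In particular, Lov\'asz's conjecture holds for all Cayley graphs of odd, square-free order, and for all Cayley graphs on metacyclic groups of odd order.
\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz's conjecture \cite{Lovasz} predicts a hamiltonian path in every finite, connected, vertex-transitive graph, and for Cayley graphs one expects a hamiltonian cycle. Both statements are easy for abelian groups, so much attention has gone to groups whose commutator subgroup is cyclic. The best results for this class come from work of Maru\v si\v c \cite{Marusic}, Durnberger \cite{Durnberger1,Durnberger2}, Keating--Witte \cite{KW}, Ghaderpour--Morris \cite{GM}, and Morris \cite{Morris-pq,Morris-2p}.

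\begin{thm} \label{Known}
Let $G$ be a finite group of order at least~$3$ whose commutator subgroup~$G'$ is cyclic. Every connected Cayley graph on~$G$ has a hamiltonian cycle in each of these situations:
\begin{enumerate}
\item $|G'|$ is a prime power \cite{KW}, or twice an odd prime \cite{Morris-2p};
\item $|G|$ is odd, and $|G'|$ has at most two prime divisors \cite{Morris-pq};
\item $G$ is nilpotent \cite{GM}.
\end{enumerate}
\end{thm}

Each part restricts either the primes dividing~$|G'|$ or the way $G$ acts on~$G'$. Ghaderpour and Morris \cite{GM} single out the removal of such restrictions as the natural goal, and as a very hard one. For groups of odd order, we remove them completely in the original, path form of the conjecture.

\begin{thm} \label{Main}
Let $G$ be a finite group of odd order. If $G'$ is cyclic or, more generally, if every subgroup of~$G'$ is normal in~$G$, then every connected Cayley graph on~$G$ has a hamiltonian path.
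\end{thm}

Groups of square-free order are metacyclic \cite[Thm.~9.4.3]{Hall}, and metacyclic groups have cyclic commutator subgroup. Hence:

\begin{cor} \label{SquareFree}
Every connected Cayley graph on a metacyclic group of odd order has a hamiltonian path. In particular, so does every connected Cayley graph whose order is odd and square-free.
\end{cor}

The usual approach to Theorem~\ref{Known} is to find a hamiltonian cycle in the Cayley graph of~$G/G'$ whose voltage generates~$G'$. This imposes one condition for each prime divisor of~$|G'|$, while the supply of cycles depends only on the quotient graph. Our main construction imposes no condition on the voltage. We factor out the commutator of two generators, use the resulting $4$-cycles to build a hamiltonian cycle that contains a certain path of length~$5$, and show that any such cycle can be lifted to a hamiltonian path.

\begin{rem}
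We compare Theorem~\ref{Main} with some other work.
\begin{enumerate}
\item For square-free orders, hamiltonian cycles are known when there are at most four prime factors (Morris \cite{Morris-pqrs} for odd order, and Lehner--Maghsoudi--Miraftab \cite{LMM} in general). Corollary~\ref{SquareFree} allows any number of odd prime factors.
\item For connected Cayley graphs on arbitrary groups of order~$n$, there is a cycle of length linear in~$n$ \cite{MaZhao}, and there is a hamiltonian cycle if $n$ is large and the valence is at least $n^{1-c}$, for a certain $c > 0$ \cite{BDMP}.
\item Connected Cayley \emph{digraphs} on metacyclic groups need not have hamiltonian paths \cite{Morris-digraphs}. Those examples have even order.
\item We do not obtain a hamiltonian cycle in general, and we do not treat groups of even order. (See \cite{COQXY} for generalized dihedral groups.) Odd order is essential to our lifting argument, through Lemma~\ref{GroupFacts}(\ref{NoInvert}).
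\end{enumerate}
\end{rem}

\section{Assumptions, notation, and plan of the proof}

\begin{assump} \label{Standing}
Throughout, $G$ is a finite group of odd order, every subgroup of $N = G'$ is normal in~$G$, and $S$ is a generating set of~$G$.
\end{assump}

The hypotheses on~$G$ pass to subgroups and quotients. They imply that $N$ is abelian, because a group of odd order with all subgroups normal is abelian \cite[Thm.~12.5.4]{Hall}.

\begin{notation} \
\begin{itemize}
\item $g \mapsto \quot g$ is the natural map from $G$ to $\quot G = G/N$, and $[g,h] = ghg^{-1}h^{-1}$.
\item For a normal subgroup~$L$, the graph $\Cay(G/L;S)$ has vertex set $G/L$, and one \emph{$s$-edge} joining $gL$ to $gsL$ for each coset $gL$ and each $s \in S$. Parallel edges are kept, so the natural maps between these graphs are coverings. Replacing a generator by its inverse does not change the graph.
\item $[g](s_1,\ldots,s_n)$ is the walk $g, gs_1, \ldots, gs_1 \cdots s_n$. We omit $[g]$ if $g = 1$, and an entry $s^{\pm m}$ stands for $m$ consecutive entries $s^{\pm1}$.
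\item The \emph{voltage} of a closed walk $W = [g](s_1,\ldots,s_n)$ in $\Cay(G/L;S)$ is $\voltage W = s_1 \cdots s_n \in L$.
\item $F \sd Q$ is the spanning subgraph whose edge set is the symmetric difference of the edge sets of $F$ and~$Q$. We say it is obtained from~$F$ by \emph{switching}~$Q$.
\end{itemize}
\end{notation}

\begin{defn} Let $a,b \in S$ and $T \subseteq S$.
\begin{itemize}
\item A \emph{square} is a $4$-cycle of the form $[g](a,b,a^{-1},b^{-1})$.
\item A \emph{finger} is a path of the form $[g](a,a,b,a^{-1},a^{-1})$.
\item $\Ends(T)$ is the set of all $\quot{u^{-1}v} \in \quot G$, where $u$ and~$v$ are the ends of a hamiltonian path in $\Cay(\langle T \rangle; T)$. This set is closed under inversion.
\end{itemize}
\end{defn}

The proof has three ingredients.
\begin{enumerate} \renewcommand{\theenumi}{\Roman{enumi}}
\item A hamiltonian cycle with a finger in $\Cay \bigl( G/\langle [a,b] \rangle; S \bigr)$ yields a hamiltonian path in $\Cay(G;S)$ (Proposition~\ref{Finger}).
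\item Such a cycle usually exists (Propositions~\ref{TwoGen} and~\ref{ManyGen}).
\item When $\quot G$ has exponent~$3$, there is too little room for those constructions. In that case we control the ends of hamiltonian paths instead (Proposition~\ref{Exp3}).
\end{enumerate}
We now deduce the theorem from these results.

\begin{proof}[\textbf{Proof of Theorem~\ref{Main}}]
We use induction on~$|G|$, and may assume $G$ is nontrivial and $1 \notin S$. If some $s \in S$ lies in~$N$, then $\langle s \rangle$ is normal, and $\Cay(G/\langle s \rangle; S)$ has a hamiltonian path. Following this path, and traversing each coset of~$\langle s \rangle$ by $s$-edges, gives a hamiltonian path in $\Cay(G;S)$. So assume $S \cap N = \emptyset$. Let $S_0$ be a smallest subset of~$S$ whose image generates~$\quot G$. In each case below, we assume that the earlier ones do not apply.

\Case{1}{Assume $\quot G$ is a noncyclic, elementary abelian $3$-group.}
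Proposition~\ref{Exp3} shows $\quot S \subseteq \Ends(S_0)$, so Lemma~\ref{AddGens} applies.

\Case{2}{Assume $\quot S \subseteq \{\quot a^{\pm1}\}$ for some $a \in S$.}
Then $\quot S \subseteq \Ends(\{a\})$, so Lemma~\ref{AddGens} applies.

\Case{3}{Assume $|\quot G| = 5$.}
After inverting a generator if necessary, there are $a,b \in S$ and $\gamma \in N$ with $b = \gamma a^2$. Since $G = N \langle a \rangle$, the endomorphism $z \mapsto [z,a]$ of~$N$ is onto, hence injective. Its kernel contains~$a^5$, so $a^5 = 1$. Now $(b,a^{-1},b,a,a)$ is a hamiltonian cycle in the Cayley graph of $\langle a,b \rangle/\langle \gamma \rangle$, with voltage $\gamma \cdot a \gamma a^{-1}$. It lifts to a hamiltonian cycle in the Cayley graph of $\langle a,b \rangle$, by Lemmas~\ref{Lifts} and~\ref{GroupFacts}(\ref{NoInvert}). Deleting an $a$-edge or a $b$-edge shows that $\Ends(\{a,b\})$ contains every nontrivial element of~$\quot G$, so Lemma~\ref{AddGens} applies.

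\Case{4}{Assume $\#S_0 \le 2$.}
Choose $a,b \in S$ with $\langle \quot a, \quot b \rangle = \quot G$, $\quot b \neq \quot a^{\pm1}$, and $|\quot a| \ge |\quot b|$. Then $|\quot a| \ge 5$, since Case~1 does not apply. If $\quot b = \quot a^{\pm2}$, interchange $a$ and~$b$. We then have $\quot b \neq \quot a^{\pm2}$, for otherwise $\quot G$ would have order $3$ or~$5$. So Proposition~\ref{TwoGen} applies to $G/\langle [a,b] \rangle$, and Proposition~\ref{Finger} provides the desired path.

\Case{5}{Assume $\#S_0 \ge 3$.}
Some $a \in S_0$ has $|\quot a| \ge 5$. Let $b$ be any other element of~$S_0$. Apply Proposition~\ref{ManyGen} to $G/\langle [a,b] \rangle$, and then Proposition~\ref{Finger}.
\end{proof}

\section{Preliminaries}

\subsection{Known results}

\begin{thm}[Chen--Quimpo \cite{CQ}] \label{CQ}
In a connected Cayley graph of valence at least~$3$ on an abelian group of odd order, any two distinct vertices are the ends of a hamiltonian path.
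\end{thm}

\begin{lem}[{\cite[Thm.~3.1]{HS}}] \label{AbelianPath}
Every connected Cayley digraph on a finite abelian group has a directed hamiltonian path.
\end{lem}

We use the Factor Group Lemma in the following standard form, usually without comment. Since all subgroups of~$N$ are normal, the subgroup $\langle \voltage W \rangle$ in the statement does not depend on the initial vertex or the direction of~$W$.

\begin{lem}[{cf.\ \cite[\S2.2]{WG}}] \label{Lifts}
If $L \le N$, and $W$ is a cycle in $\Cay(G/L;S)$, then the preimage of~$W$ in $\Cay(G;S)$ consists of $|L : \langle \voltage W \rangle|$ disjoint cycles, called the \emph{lifts} of~$W$.
\end{lem}

Finally, suppose $v_1,\ldots,v_n$ is a hamiltonian path, and $v_n$ is adjacent to~$v_i$. Then $v_1,\ldots,v_i,v_n,\ldots,v_{i+1}$ is also a hamiltonian path. This is P\'osa's \emph{rotation} \cite{Posa}.

\subsection{Facts from group theory}

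\begin{lem} \label{GroupFacts} \
\begin{enumerate}
\item \label{NoInvert} If $\gamma \in N$ and $g \in G$, then $\gamma \cdot g \gamma g^{-1}$ generates $\langle \gamma \rangle$.
\item \label{TwoComm} The commutator subgroup of $\langle a,b \rangle$ is $\langle [a,b] \rangle$, for all $a,b \in G$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{NoInvert}) Write $g\gamma g^{-1} = \gamma^\mu$. Modulo any prime divisor of~$|\gamma|$, the multiplicative order of~$\mu$ is odd, so $\mu \not\equiv -1$.

(\ref{TwoComm}) The subgroup $\langle [a,b] \rangle$ is normal, and $a$ and~$b$ commute modulo it.
\end{proof}

\subsection{Three elementary constructions}

The first is a form of the skewed-generators argument of \cite{Witte}.

\begin{lem} \label{AddGens}
If $\quot S \subseteq \Ends(T)$ for some nonempty $T \subseteq S$, then $\Cay(G;S)$ has a hamiltonian path.
\end{lem}

\begin{proof}
It suffices to show that $\Ends(T) \subseteq \Ends(T \cup \{t\})$ whenever $\quot t \in \Ends(T)$. Let $K = \langle T \rangle$. There is a hamiltonian path~$P$ in $\Cay(K;T)$ from~$1$ to some~$g$ with $\tau = gt \in N$. Since $\langle \tau \rangle$ is normal, $\langle K,t \rangle$ is the disjoint union of $K, \tau K, \ldots, \tau^{n-1}K$, for some~$n$. Follow the labels of~$P$ and then a $t$-edge, $n-1$ times over. Then follow the labels of any hamiltonian path of $\Cay(K;T)$, say from $1$ to~$g'$. The result is a hamiltonian path from~$1$ to $\tau^{n-1}g' \in Ng'$.
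\end{proof}

The second is the familiar merging of cycles along $4$-cycles (cf.\ \cite{Rapaport} and \cite[\S5]{GM}).

\begin{lem} \label{Merge}
Let $F$ be a $2$-factor of $\Cay(G;S)$, and let $\mathcal Q$ be a set of squares whose $a$-edges are all distinct and belong to~$F$. If the union of $F$ and these squares is connected, then switching some of the squares turns~$F$ into a hamiltonian cycle. Only $a$-edges of squares in~$\mathcal Q$ are removed from~$F$.
\end{lem}

\begin{proof}
While the current $2$-factor is disconnected, some square that has not been used has its $a$-edges on two different cycles. Switching it merges these cycles.
\end{proof}

\begin{lem} \label{AbelianFinger}
Let $K = \langle a,b \rangle$ be abelian of odd order, $\ell = |a|$, and $k = |K : \langle a \rangle|$. Assume one of the following:
\begin{enumerate}
\item $b = a^j$ with $3 \le j \le \ell - 3$;
\item $\ell \ge 5$ and $k \ge 3$;
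\item $\ell = 3$ and $k \ge 5$.
\end{enumerate}
Then $\Cay(K;\{a,b\})$ has a hamiltonian cycle that contains a finger, and also an $a$-edge that is not in the finger.
\end{lem}

\begin{proof}
(1) Use $(b, a^{-(j-1)}, b, a^{\ell-j-1})$.

(2) Start with the $2$-factor of all $a$-edges. For $0 \le y \le k-2$, switch the square that starts at $a^2b^y$ if $y$ is even, and at $a^3b^y$ if $y$ is odd. There is a finger starting at~$1$.

(3) Use $(a^{2\epsilon_1}, b, a^{2\epsilon_2}, b, \ldots, a^{2\epsilon_k}, b)$, with $\epsilon_1 = 1$ and $\epsilon_2 = -1$. The other signs $\epsilon_i = \pm1$ can be chosen to close the walk, because sums of $k - 2 \ge 3$ signs take every value modulo~$3$.
\end{proof}

\section{Lifting a cycle to a path}

In this section, $a,b \in S$ and $C = \langle [a,b] \rangle$. We switch along only part of an alternating cycle, as is done for $2$-generated Cayley digraphs in \cite{CW}. The point of the next lemma is that if each lift of a hamiltonian cycle is cut at most twice, then the lengths of the lifts are irrelevant. So the voltage can be factored out.

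\begin{lem} \label{Partial}
Let $H$ be a hamiltonian cycle in $\Cay(G/C;S)$. Let $Q$ be a square in this graph with two opposite edges in~$H$, such that its other two edges {\upshape(}the \emph{chords}{\upshape)} are not in~$H$. Put $H' = H \sd Q$ and $D = \langle \voltage H \rangle$. Use a tilde for preimages in $\Cay(G/D;S)$, so $\widetilde Q$ is a single cycle. Assume
\begin{itemize}
\item $\widetilde{H'}$ consists of $\rho$ cycles, and
\item $J$ is a path of length $2\rho - 1$ in~$\widetilde Q$ that contains one lifted chord from each of these cycles.
\end{itemize}
Let $R$ be the path formed by the other edges of~$\widetilde Q$, let $\widehat R$ be a lift of the path~$R$ to $\Cay(G;S)$, and let $\widehat H$ be the preimage of~$H$ in $\Cay(G;S)$. Then $\widehat H \sd \widehat R$ is a hamiltonian path, with the same ends as~$\widehat R$.
\end{lem}

\begin{proof}
We have $\widetilde H \sd R = \widetilde{H'} \sd J$. Switching~$J$ removes one edge from each cycle of~$\widetilde{H'}$ and joins the resulting paths end to end. So $\widetilde H \sd R$ is a hamiltonian path in $\Cay(G/D;S)$.

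Orient~$H$. Since $\voltage H \in D$, each cycle~$Y$ of~$\widetilde H$ maps isomorphically onto~$H$. So $Y$ contains at most two edges of~$R$. It contains at least one, since $\widetilde H \sd R$ has no cycle. Since $\voltage H$ generates~$D$, the preimage~$\widehat Y$ of~$Y$ is a single cycle, and it contains the corresponding edges of~$\widehat R$.

Removing two edges from an oriented cycle leaves two arcs, each running from the head of one removed edge to the tail of the other. Removing one edge leaves an arc from its head to its tail. Hence the arcs of $\widehat Y - \widehat R$ pair up the vertices of~$\widehat R$ exactly as the arcs of $Y - R$ pair up the vertices of~$R$. Therefore $\widehat H \sd \widehat R$ differs from $\widetilde H \sd R$ only in the lengths of these arcs, so it is a path. It is spanning because $\widehat H$ is.
\end{proof}

Fingers occur in the standard alteration of hamiltonian cycles due to Durnberger and Maru\v si\v c (see \cite[\S3]{Morris-pq}), where they serve to vary the voltage. Here one finger suffices, whatever the voltage is.

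\begin{prop} \label{Finger}
If some hamiltonian cycle of $\Cay(G/C;S)$ contains a finger, then $\Cay(G;S)$ has a hamiltonian path from~$1$ to an element of $a^{-1}C$. If, in addition, $S = \{a,b\}$, then it also has a hamiltonian path from~$1$ to an element of $a^{-2}bC \cup a^{-1}b^2C$.
\end{prop}

\begin{proof}
After a translation, the cycle is $H = (a,a,b,a^{-1},a^{-1},s_1,\ldots,s_n)$. Let $Q = (a,b,a^{-1},b^{-1})$. Its $b$-edges are not in~$H$, since $H$ has odd length and so is not a hexagon. Then $H \sd Q$ is the disjoint union of the square $[a](a,b,a^{-1},b^{-1})$ and the cycle $(b,s_1,\ldots,s_n)$. The voltage of the first generates~$C$. The voltage of the second is
$$ b s_1 \cdots s_n = [b,a^2] \, \voltage H = [b,a] \cdot a[b,a]a^{-1} \cdot \voltage H , $$
which generates $C$ modulo $\langle \voltage H \rangle$, by Lemma~\ref{GroupFacts}(\ref{NoInvert}). So Lemma~\ref{Partial} applies with $\rho = 2$. For~$J$, take a lift of the path $a, ab, b, 1$.

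Orient~$H$ as written, and orient the chords from $1$ to~$b$ and from $ab$ to~$a$. Then every vertex of $\widehat H \sd \widehat R$ has at most one incoming and one outgoing edge. So this hamiltonian path is directed, from some $u \in aC$ to some $v \in C$. Translating by~$u^{-1}$ proves the first assertion.

The successor of~$vb$ on the path is $vbs_1$, so a rotation gives a hamiltonian path from $u$ to~$vbs_1$. If $S = \{a,b\}$, then $s_1 \in \{a^{-1},b\}$, because the other two choices return to the finger. This proves the second assertion.
\end{proof}

\section{Two generators modulo the commutator subgroup}

\begin{prop} \label{TwoGen}
Assume $S \cap N = \emptyset$, and $a,b \in S$ are commuting elements such that $\quot G = \langle \quot a, \quot b \rangle$, $|\quot a| \ge 5$, and $\quot b \neq \quot a^{\,i}$ for $-2 \le i \le 2$. Then $\Cay(G;S)$ has a hamiltonian cycle that contains a finger.
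\end{prop}

\begin{proof}
Let $K = \langle a,b \rangle$ and $M = N/(N \cap K)$. Theorem~\ref{CQ} and Lemma~\ref{AbelianFinger} both apply to~$K$, so we may assume $K \neq G$. Since $G = NK$, the left cosets of~$K$ are the sets $zK$ with $z \in M$. We will traverse them one at a time.

Since $N$ and~$K$ are abelian, we have $N = [N,K]$. A group of odd order acts trivially on a group of order $3$ or~$5$, so $N$ has no quotient of either order. Thus every nontrivial element of~$M$ has order at least~$7$.

Write each $t \in S$ as $t = \gamma_t k_t$, with $\gamma_t \in N$ and $k_t \in K$. For $u \in K$, let $\delta(t,u)$ be the image of $u\gamma_t u^{-1}$ in~$M$. For each $z \in M$, the $t$-edges match the vertices of $zK$ over~$\quot u$ with the vertices of $z\,\delta(t,u)K$ over~$\quot{ut}$. We regard this matching as an edge \emph{of type $(t,u)$} from $z$ to $z\,\delta(t,u)$, and call $\quot u$ and $\quot{ut}$ its \emph{positions} at its two ends. The two positions are distinct.

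Fix $s \in S$ with $\delta = \delta(s,1) \neq 1$, and call the edges of type $(s,1)$ \emph{plain}. For each $t \in S$, choose $u_t \in K$ such that
\begin{equation} \label{Positions}
\{\quot{u_t}, \quot{u_t t}\} \cap \{1, \quot s\} = \emptyset .
\end{equation}
This excludes at most four values of~$\quot{u_t}$, so it is possible. For $t = s$, the excluded values are $1$ and~$\quot s^{\pm1}$, and we can take $\quot{u_s} = \quot s\,\quot a^{\pm1}$. Indeed, otherwise $\{\quot s\,\quot a, \quot s\,\quot a^{-1}\} = \{1, \quot s^{-1}\}$, which forces $|\quot a| = 3$. Let $\delta_t = \delta(t,u_t)$. It generates the same subgroup of~$M$ as~$\gamma_t$, so these elements generate~$M$.

Let $n = |\delta| \ge 7$. By Lemma~\ref{GroupFacts}(\ref{NoInvert}), we have $\delta_s = \delta^\mu$ with $1 \le \mu \le n-2$. Then
$$ (\delta_s, \delta^{-(\mu-1)}, \delta_s, \delta^{n-\mu-1}) $$
is a cycle through all of~$\langle \delta \rangle$, consisting of two edges of type $(s,u_s)$ and $n - 2$ plain edges. Since $n \ge 7$, one of its edges is \emph{free}, meaning that it and both neighboring edges are plain.

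A free edge from $z$ to~$z\delta$ can be replaced by the path $[z](\delta_t, \delta^{-(n-1)}, \delta_t^{-1})$, whose first and last edges have type $(t,u_t)$, provided that the coset $z\delta_t\langle \delta \rangle$ has not been visited. This absorbs that coset, and leaves a free edge in it. By doing so along a hamiltonian path in $M/\langle \delta \rangle$ (Lemma~\ref{AbelianPath}), we obtain a cycle through all of~$M$.

At each vertex of this cycle, the two edges have different positions. This follows from \eqref{Positions} if exactly one is plain. Otherwise they have the same type, and meet at opposite ends. At the vertex~$1$, the positions are $\quot s$ and $\quot s\,\quot a^{\pm1}$.

Choose one edge of $\Cay(G;S)$ from each matching in the cycle, in such a way that the two ends in~$K$ are joined by an $a$-edge. In~$K$, join these ends by a hamiltonian path containing a finger, obtained by deleting an $a$-edge from a translate of the cycle in Lemma~\ref{AbelianFinger}. In every other coset, join the two ends by Theorem~\ref{CQ}.
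\end{proof}

\section{More than two generators modulo the commutator subgroup}

\begin{prop} \label{ManyGen}
Assume $S \cap N = \emptyset$, and $S_0 = \{a,b,s_1,\ldots,s_r\}$ is a minimal subset of~$S$ whose image generates~$\quot G$. If $r \ge 1$, $|\quot a| \ge 5$, and $a$ commutes with~$b$, then $\Cay(G;S)$ has a hamiltonian cycle that contains a finger.
\end{prop}

We keep these hypotheses throughout the section. We will start with the $2$-factor of all $a$-edges, and switch enough alternating cycles to connect the cosets of $\langle a,b \rangle$ to each other. The number of cycles needed is unbounded, but we spread them out so that each coset loses few edges and can still be connected by squares.

\begin{notation} \
\begin{itemize}
\item $K = \langle a,b \rangle$, $\ell = |\quot a| \ge 5$, and $k = |\quot K : \langle \quot a \rangle| \ge 3$.
\item $m_i \ge 3$ is the index of $\langle \quot K, \quot{s_1},\ldots,\quot{s_{i-1}} \rangle$ in $\langle \quot K, \quot{s_1},\ldots,\quot{s_i} \rangle$.
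\item $B$ is the grid graph on $\prod_{i=1}^r \{0,\ldots,m_i-1\}$. For $v \in B$, let $g_v = \quot{s_1}^{\,v_1} \cdots \quot{s_r}^{\,v_r}$ and $T_v = g_v \quot K$. The \emph{tori} $T_v$ partition~$\quot G$.
\item For $0 \le y < k$, \emph{row~$y$} of~$T_v$ is the cycle formed by the $a$-edges on $g_v \quot b^{\,y} \langle \quot a \rangle$. Its edge that starts at $g_v \quot b^{\,y} \quot a^{\,x}$ is $e_v(x,y)$.
\end{itemize}
\end{notation}

\begin{defn}
Let $P$ be a set of $a$-edges in a torus. An $a$-edge~$e$ is \emph{trapped} if its four translates $e\quot a^{\pm1}$ and $e\quot b^{\pm1}$ belong to~$P$. We call~$P$ \emph{admissible} if it has at most four edges, they are pairwise vertex-disjoint, at most one row contains more than one of them, and no edge is trapped.
\end{defn}

\begin{lem} \label{Admissible}
If $P$ is admissible, then the torus contains a set of squares, whose $a$-edges are distinct and not in~$P$, such that these squares and the $a$-edges not in~$P$ form a connected spanning subgraph of the torus.
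\end{lem}

\begin{proof}
Let $R$ be a row containing the largest number of edges of~$P$. Each other row contains at most one, so it stays connected when $P$ is removed. Every component of $R - P$ contains an edge. At most one edge~$e$ of~$R$ has both $e\quot b$ and $e\quot b^{-1}$ in~$P$, and such an edge is not an entire component, since it is not trapped. So each component of $R - P$ can be attached by a square to a neighboring row.

Call an $a$-edge outside~$R$ \emph{busy} if it belongs to~$P$ or to one of these squares. There are at most four busy edges. List the other rows consecutively as $R_1,\ldots,R_{k-1}$, in such a way that $R_1$ meets one of the squares. For $i = 1,\ldots,k-2$ in turn, choose a square between $R_i$ and~$R_{i+1}$. For $i = 1$, we must avoid at most four busy edges. For $i > 1$, we must avoid at most three busy edges and one edge of the previous square. This is possible because $\ell \ge 5$.
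\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{ManyGen}}]
By discarding generators, we may assume that $S \smallsetminus \{t\}$ does not generate~$G$ for any $t \in S \smallsetminus S_0$. By inverting generators, we may assume $\quot a^{-1} \notin \quot S$.

For $t \in S \smallsetminus \{a,b\}$, a \emph{$t$-link} is a cycle in $\Cay(\quot G;S)$ of the form
$$ [g](a,t,a^{-1},t^{-1}) \quad \text{if $\quot t \neq \quot a$}, \qquad\qquad [g](a,t^{-1}) \quad \text{if $\quot t = \quot a$}. $$
Its $a$-edges are its \emph{ports}. To \emph{slide} a link is to translate it by a power of~$\quot a$. Each lift of a link to $\Cay(G;S)$ alternates between $a$-edges and $t$-edges.

\Step{1}{The spine and the sheets.}
Choose a hamiltonian path $v_0 = 0, v_1, v_2, \ldots$ in~$B$. For each edge $v_jv_{j+1}$, take the link with ports $e_{v_j}(0,y)$ and $e_{v_{j+1}}(0,y)$, where $y \in \{0,1\}$ and $y \equiv j \pmod 2$. These links form the \emph{spine}. In~$T_v$, its ports are among $e_v(0,0)$ and $e_v(0,1)$, and in~$T_0$ it has only the first.

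Consider the spanning subgraph of $\Cay(G;S)$ formed by all $a$-edges, all $b$-edges, and all lifts of the spine. Its components will be called \emph{sheets}. Each is a union of left cosets of~$K$, and maps onto~$\quot G$. The abelian group~$N$ permutes the sheets transitively by left multiplication. Let $L$ be their common stabilizer, and index the sheets by $M = N/L$, with sheet~$1$ containing the identity.

Each oriented edge of $\Cay(\quot G;S)$ has a \emph{jump} $\delta \in M$, such that its lifts lead from sheet~$z$ to sheet~$z\delta$. For a link~$Q$, let $M_Q$ be the subgroup generated by the jumps of its edges. It contains the image of~$\voltage Q$. Sliding~$Q$ does not change~$M_Q$. Indeed, for a link of length~$4$, the jumps of a $t$-edge~$f$ and its translate~$f\quot a$ differ by a conjugate of $[a,t]^{\pm1}$. For a link of length~$2$, the group~$M_Q$ is generated by the image of~$at^{-1}$.

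\Step{2}{Links that generate~$M$.}
We define a set~$\mathcal L$ of links. For each edge $vw$ of~$B$ with $v,w \neq 0$, it contains the link with ports $e_v(0,2)$ and $e_w(0,2)$. It also contains one $t$-link for each $t \in S \smallsetminus S_0$, chosen as follows.

If $S \neq S_0$, fix $t_1 \in S \smallsetminus S_0$. If $\quot{t_1} \in \quot K$, let $Q_1$ be a $t_1$-link inside~$T_0$ with a port in row~$2$. Otherwise, let $Q_1$ be a $t_1$-link with one port in~$T_0$ and the other in row~$2$ of another torus. Slide~$Q_1$ to make it vertex-disjoint from the spine; at most three positions are excluded. For every other $t \in S \smallsetminus S_0$, choose a $t$-link that avoids~$T_0$ and has a port in row~$2$ of a torus that does not meet~$Q_1$. This is possible when $\quot t \in \quot K$, since there are at least three tori. When $\quot t \notin \quot K$, multiplication by~$\quot t$ permutes the tori in cycles of length at least~$3$. So there are tori $T$ and $T\quot t$ different from~$T_0$, and at most one of them meets~$Q_1$.

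We claim that $\prod_{Q \in \mathcal L} M_Q = M$. Let $L^*$ be the preimage of this product in~$N$. Any closed walk in $\Cay(\quot G;S)$ that uses only $a$-edges, $b$-edges, and edges of the spine and of~$\mathcal L$ has its voltage in~$L^*$. This gives the following relations modulo~$L^*$.
\begin{itemize}
\item The spine contains an $s_i$-link, so $s_i$ commutes with~$a$.
\item Since $m_i \ge 3$, the spine contains an $s_i$-link that avoids~$T_0$. There is a parallel link in~$\mathcal L$, one or two rows away. So $s_i$ commutes with $b$ or~$b^2$, and hence with~$b$.
\item For $i \neq j$, the grid~$B$ has a $4$-cycle in directions $i$ and~$j$ that avoids~$0$. So $s_i$ commutes with~$s_j$.
\item For $t \notin S_0$, a $t$-edge of its link can be completed to a closed walk with $a$-edges, $b$-edges, and edges of the spine. So $t \in \langle S_0 \rangle L^*$.
\end{itemize}
Thus $G/L^*$ is abelian, so $L^* = N$, as claimed.

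Choose a minimal subset $\{Q_1,\ldots,Q_n\}$ of~$\mathcal L$, possibly empty, whose groups $M_j = M_{Q_j}$ generate~$M$. If $S \neq S_0$, this subset contains the $t_1$-link, for otherwise $S \smallsetminus \{t_1\}$ would generate~$G$. In that case, we keep the name~$Q_1$ for it. Whether or not $S = S_0$, each $Q_j$ with $j \ge 2$ has these properties:
\begin{enumerate} \renewcommand{\theenumi}{\alph{enumi}}
\item \label{DistinctRows} in any torus that meets~$Q_j$, the ports of the spine and of~$Q_1$ lie in distinct rows, and there are at most three of them;
\item \label{FreshRow} $Q_j$ has a port in row~$2$ of a torus that does not meet~$Q_1$.
\end{enumerate}
(When $S = S_0$, property (\ref{FreshRow}) holds because $Q_j$ and~$Q_1$ correspond to different edges of~$B$.)

\Step{3}{Sliding the links into position.}
Call the ports of the spine and of~$Q_1$ \emph{fixed}. In each torus, there are at most three fixed ports and they are disjoint, so they form an admissible set. For each $j \ge 2$ separately, we slide~$Q_j$ so that these sets remain admissible when the ports of~$Q_j$ are added.

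Let $e$ be the port given by~(\ref{FreshRow}). If it is the only port of~$Q_j$, any position will do. Otherwise, let $f$ be the other port. No torus receives more than four ports, and among the tori that meet~$Q_j$, only the row of~$f$ can receive two. So only disjointness and trapping need attention.

Suppose $e$ and~$f$ are in different tori. At most three positions of~$f$ meet a fixed port. By (\ref{DistinctRows}), a trapped edge would lie between~$f$ and a fixed port in the same row, and it would be determined by the fixed ports in the adjacent rows. This excludes at most one more position.

Suppose $e$ and~$f$ are in the same torus~$T_v$. Its fixed ports are among $e_v(0,0)$ and $e_v(0,1)$. If $f$ is in row~$2$, then disjointness is automatic, and only $e_v(0,2)$ could be trapped, so at most two positions are excluded. If $f$ is in row $0$ or~$1$, then at most three positions violate disjointness. In the other positions nothing is trapped, since the only candidate is the fixed port in the row of~$f$. If $f$ is in any other row, then no position is excluded.

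In every case, at most four of the $\ell \ge 5$ positions are excluded, so we can slide~$Q_j$ as required.

\Step{4}{Assigning the links to different sheets.}
Let $\pi_i$ be the natural map from~$M$ to $M/\prod_{h \neq i} M_h$. By minimality, $\pi_i(M_i) = \pi_i(M)$ is nontrivial; let $\theta_i$ be a nontrivial element of it. Put $Z_1 = M$, and
$$ Z_j = \{\, z \in M \mid \text{$\pi_i(z) = 1$ for $i < j-1$, and $\pi_{j-1}(z) = \theta_{j-1}$} \,\} \quad \text{for $2 \le j \le n$}. $$
The sets $Z_2,\ldots,Z_n$ are pairwise disjoint. Each $Z_j$ is a union of cosets of~$M_j$, and meets every coset of $M_1 \cdots M_{j-1}$.

Select all lifts of the spine and, for each~$j$, all lifts of~$Q_j$ that meet a sheet in~$Z_j$. A lift of~$Q_j$ stays within the sheets of one coset of~$M_j$, so the selected ones stay within~$Z_j$. Hence each coset~$gK$ meets selected lifts of at most one of $Q_2,\ldots,Q_n$. By Step~3, the $a$-edges of~$gK$ on selected cycles form the full preimage of an admissible set $P(gK)$ in the torus~$\quot{gK}$. In particular, the selected cycles are pairwise disjoint. Let $F$ be the $2$-factor obtained from the $2$-factor of all $a$-edges by switching them.

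If each coset of~$K$ is contracted to a vertex, then $F$ becomes connected. Indeed, the lifts of the spine connect each sheet. Suppose the sheets in each coset of $M_1 \cdots M_{j-1}$ are connected to each other. Any coset of $M_1 \cdots M_j$ contains a coset $zM_j \subseteq Z_j$. The selected lifts of~$Q_j$ connect the sheets in~$zM_j$, and these represent every coset of $M_1 \cdots M_{j-1}$ in $zM_1 \cdots M_j$. The assertion follows by induction.

\Step{5}{Choosing the squares and the finger.}
There are two cosets $X_1$ and~$X_2$ of~$K$ such that $P(X_1)$ and $P(X_2)$ consist only of ports of the spine. This is clear if $n = 0$. Otherwise, take a torus that does not meet~$Q_1$, and take cosets over it in sheet~$1$ and in a sheet~$z$ with $\pi_1(z) = \theta_1^{-1}$. Neither sheet is in $Z_2 \cup \cdots \cup Z_n$, because $\theta_1$ has odd order.

For each coset~$X$ of~$K$, choose squares in the torus~$\quot X$ that satisfy the conclusion of Lemma~\ref{Admissible} for $P(X)$. For the two special cosets, we make particular choices.
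\begin{itemize}
\item For~$X_1$, take one square between each of the $k$ pairs of cyclically consecutive rows. They can be chosen greedily, since each must avoid at most two ports and two earlier squares.
\item For~$X_2$, which lies over~$T_v$, say, take the square between rows $y$ and $y+1$ that contains $e_v(x_y,y)$, for $0 \le y \le k-2$. Here $(x_0,x_1,x_2,\ldots) = (1,4,0,1,0,1,\ldots)$.
\end{itemize}
Since $a$ and~$b$ commute, the squares chosen for~$X$ lift to squares in~$X$. Modify~$F$ by switching all lifts to~$X_2$ of the square between rows $1$ and~$2$, and let $\mathcal Q$ be the set of all the other lifted squares. Now $F$ contains a finger in~$X_2$, whose $a$-edges lie over $e_v(x,y)$ for $x \in \{2,3\}$ and $y \in \{1,2\}$. None of these edges belongs to a square in~$\mathcal Q$.

By Lemma~\ref{Merge}, it remains to show that the union~$\Gamma$ of $F$ and~$\mathcal Q$ is connected. It is invariant under left multiplication by $N \cap K$. The quotient is connected, by Step~4 and the choice of the squares. So $N \cap K$ is transitive on the components of~$\Gamma$, and it suffices to show that $\Gamma$ is connected on~$X_1$.

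The subgraph we have chosen in the torus~$\quot{X_1}$ is connected. It contains row~$2$, which has voltage~$a^\ell$. It also contains a closed walk passing once through all the rows, which has voltage $a^xb^k$ for some~$x$. These two elements generate a subgroup of index at most $\ell k = |\quot K|$ in~$K$, so they generate $N \cap K$. Therefore the preimage of this subgraph in~$X_1$ is connected.
\end{proof}

\section{Abelianization of exponent three}

\begin{lem} \label{Exp3Base}
If $a,b \in S$ and $\langle \quot a, \quot b \rangle \cong \integer_3 \times \integer_3$, then $\Ends(\{a,b\})$ contains every nontrivial element of $\langle \quot a, \quot b \rangle$.
\end{lem}

\begin{proof}
It suffices to obtain $\quot a$ and~$\quot{ab}$, because the same argument applies to the pair $(b,a^{-1})$. Let $K = \langle a,b \rangle$, $c = [a,b]$, and $C = \langle c \rangle$, so $K/C$ is abelian. In~$K/C$, the order of~$a$ and the index of~$\langle a \rangle$ are both divisible by~$3$. If $|K/C| > 9$, then Lemma~\ref{AbelianFinger} and Proposition~\ref{Finger} finish the proof, because $\quot a^{-2}\quot b = \quot{ab}$ and $\quot a^{-1}\quot b^{\,2} = \quot{ab}^{\,-1}$.

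So assume $|K/C| = 9$. We apply Lemma~\ref{Partial} to~$K$, with $Q = (a,b,a^{-1},b^{-1})$ and
$$ H = (b,a^{-1},b^{-1},a^{-1},b,b,a,a,b) . $$
This hamiltonian cycle of $\Cay(K/C;\{a,b\})$ visits $1, b, a^2b, a^2, a, ab, ab^2, a^2b^2, b^2$, and
$$ H' = H \sd Q = (a,a,b,a,a,b,a,a,b) . $$
Here $\rho = |C : \langle \voltage H, \voltage H' \rangle|$. We claim that a suitable path~$J$ exists, with ends over $1$ and~$a$. The lifts of~$H'$ modulo $\langle \voltage H \rangle$ are the preimages of its lifts modulo $\langle \voltage H, \voltage H' \rangle$. So, in proving the claim, we may assume $\voltage H = \voltage H' = 1$ and $\rho = |C|$.

Suppose a prime $q \neq 3$ divides~$|C|$, and pass to the quotient in which $|C| = q$. Acting on the cosets of a Sylow $3$-subgroup, $a$ and~$b$ become noncommuting affine maps $x \mapsto \alpha x + \xi$ and $x \mapsto \beta x + \eta$ of~$\integer_q$, with $\alpha^3 = \beta^3 = 1$. If $\beta = 1$, then $\alpha \neq 1$ and $\eta \neq 0$, and we may choose the origin so that $\xi = 0$. Then $\voltage H$ is translation by
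$$ (2 + 2\alpha - \alpha^2)\eta = -3\alpha^2\eta \neq 0 . $$
So $\beta \neq 1$, and we may assume $\eta = 0$ and $\xi \neq 0$. Then $\voltage H$ is translation by
$$ (-\alpha^2\beta - \alpha + \alpha\beta^2 + \alpha^2\beta^2)\xi = \alpha\beta(\beta-1)(\alpha-\beta)\xi , $$
so $\alpha = \beta$. But then $\voltage H' = (a^2b)^3$ is translation by $3(1+\alpha)\xi \neq 0$. This contradiction shows that $C$ is a $3$-group.

If $C$ is trivial, let $J$ be the chord from $1$ to~$a$. Otherwise, $C/\langle c^3 \rangle$ is central of order~$3$, and modulo $\langle c^3 \rangle$ we have $\voltage H = b^3$ and $\voltage H' = a^6b^3$. Hence $a^3 \in \langle c^3 \rangle$, so $a^3$ is central modulo $\langle c^9 \rangle$. Writing $aca^{-1} = c^\mu$, with $\mu \equiv 1 \pmod 3$, we have
$$ [a^3,b] = c^{1+\mu+\mu^2} \equiv c^3 \pmod{\langle c^9 \rangle} . $$
Therefore $c^3 = 1$ and $a^3 = 1$ (cf.\ \cite[\S2]{Morris-pq}). Let $Y$ be the lift of~$H'$ through~$1$. It contains $a^2ba^2 = c\,ab$. So the three chords of the path
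$$ J \colon \quad 1, \ a, \ ab, \ aba^{-1}, \ c, \ ca $$
lie on the three different lifts $Y$, $c^{-1}Y$, and~$cY$. This proves the claim.

Returning to the original group, Lemma~\ref{Partial} gives a hamiltonian path from a vertex in~$C$ to a vertex $v \in aC$. The vertex $vb^{-1}$ lies over~$ab^2$, which is not on~$Q$, so its neighbors on the path lie over $ab$ and~$a^2b^2$. A rotation makes one of them the new end. Thus $\quot a, \quot{ab} \in \Ends(\{a,b\})$.
\end{proof}

\begin{prop} \label{Exp3}
Assume $\quot G$ is an elementary abelian $3$-group, and $T$ is a subset of~$S$ whose elements have linearly independent images in~$\quot G$. If $\#T \ge 2$, then $\Ends(T)$ contains every nontrivial element of $\langle \quot T \rangle$.
\end{prop}

\begin{proof}
We use induction on~$\#T$. By Lemma~\ref{Exp3Base}, we may assume $\#T \ge 3$. Given a nontrivial element of $\langle \quot T \rangle$, choose $t \in T$ such that its $\quot t$-coordinate is nonzero, and let $K = \langle T \smallsetminus \{t\} \rangle$. Since $\Ends(T)$ is closed under inversion, it suffices to show that it contains $\quot t^{\,2}\quot K$.

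We traverse the left cosets of~$K$ one at a time, and keep track of vertices only modulo the normal subgroup $N \cap K$. Thus we calculate in $\langle T \rangle/(N \cap K)$. Let $A$ and~$M$ be the images of $K$ and $N \cap \langle T \rangle$ in this group, which has order $3|A||M|$. The group~$A$ is elementary abelian of order at least~$9$. By induction, starting at any vertex~$g$, we can traverse~$gK$ and finish at~$gh$, for any prescribed nontrivial $h \in A$.

Fix a nontrivial $w \in A$, and let $U = A \smallsetminus \{1,w\}$. For $u \in U$, put
$$ \lambda_u = t \cdot w \cdot t \cdot (w^{-1}u) \cdot t \cdot u^{-1} \in M . $$
This word describes a walk with three $t$-edges, each followed by a traversal of a coset. The elements~$\lambda_u$ generate~$M$. Indeed, modulo the normal subgroup they generate, $utu^{-1}$ does not depend on $u \in U$. Since $\#U > |A|/3$, the set~$U$ is not contained in a coset of a proper subgroup, so $t$ centralizes~$A$ in this quotient. Then $t^3 = \lambda_u = 1$, so the quotient has order at most~$3|A|$.

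By Lemma~\ref{AbelianPath}, we can list the elements of~$M$ as $z_1,\ldots,z_n$, with $z_{i+1} = z_i\lambda_{u_i}$. Traverse the coset~$z_1A$, from $z_1h$ to~$z_1$. Then follow the walks $\lambda_{u_1},\ldots,\lambda_{u_{n-1}}$, and finally the walk $t \cdot w \cdot t \cdot h'$. Here $h$ and~$h'$ are arbitrary nontrivial elements of~$A$. The cosets traversed are $z_iA$, $z_itA$, and $z_itwtA$ for $1 \le i \le n$, so every coset occurs exactly once, and we have a hamiltonian path. It shows that $\Ends(T)$ contains the image of $h^{-1}wh't^2$. Every element of~$A$ can be written as $h^{-1}wh'$, so this completes the proof.
\end{proof}

\end{document}
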